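\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the interior Hessian estimate]{A short proof of the interior Hessian estimate for the $\sigma_2/\sigma_1$ equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiao and Sui proved an interior Hessian estimate for $2$-convex solutions of $\frac{\sigma_2}{\sigma_1}(D^2u)=\psi(x,u)$ in dimension three. We give a short, self-contained proof, which consists of one application of the maximum principle to a function of two points. It works in every dimension without semi-convexity, needs only a Lipschitz bound for $\psi$, and yields an explicit constant. The argument also covers $\sigma_k/\sigma_{k-1}$.
\end{abstract}

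\maketitle

\section{Introduction}

We consider the Hessian quotient equation
\begin{equation}\label{eq}
F(D^2u):=\frac{\sigma_2}{\sigma_1}\big(\lambda(D^2u)\big)=\psi(x,u)
\end{equation}
in the unit ball $B_1\subset\mathbb R^n$, $n\ge2$, with $\psi$ a positive function on $B_1\times\mathbb R$. Here $\lambda(D^2u)$ is the vector of eigenvalues of the Hessian, and $\sigma_k$ is the elementary symmetric polynomial of degree $k$. We say that $u$ is $k$-convex when $\lambda(D^2u)$ lies everywhere in the cone
\[
\Gamma_k=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\ldots,\sigma_k(\lambda)>0\}.
\]
Our purpose is to give an elementary proof of the following estimate.

\begin{theorem}\label{thm1}
Let $n\ge2$, and let $\psi$ be Lipschitz with $\inf\psi>0$. Every $2$-convex solution $u\in C^3(B_1)$ of \eqref{eq} with bounded gradient satisfies
\[
|D^2u(0)|\le C,
\]
where $C$ depends only on $n$, the Lipschitz constant of $\psi$, $\|1/\psi\|_{L^\infty}$ and $\|\nabla u\|_{L^\infty(B_1)}$.
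\end{theorem}

For $n=3$, $u\in C^4$ and $\psi\in C^{1,1}$, this is the main theorem of Jiao and Sui \cite[Theorem 1.1]{JS}. It also contains their estimate for semi-convex solutions in higher dimensions \cite[Theorem 1.2]{JS}, and shows that semi-convexity can be dropped. We deduce it by a normalization from an explicit bound.

\begin{theorem}\label{thm2}
Let $u\in C^3(B_1)$ be a $2$-convex solution of $F(D^2u)=g(x)$, and suppose that
\begin{equation}\label{hyp}
g\ge1,\qquad|\nabla g|\le L,\qquad|\nabla u|\le M\qquad\text{in }B_1,
\end{equation}
where $M\ge1$. Then
\[
|D^2u(0)|\le16nM\exp\big(200M(8nM+L)\big).
\]
\end{theorem}

For the equation $\sigma_k(D^2u)=\psi$ with $k\ge3$, purely interior Hessian estimates are false, by the examples of Pogorelov \cite{P} and Urbas \cite{U}. For $k=2$ they are due to Heinz \cite{H} in dimension two, to Warren and Yuan \cite{WY} and Qiu \cite{Q} in dimension three, and to Shankar and Yuan \cite{SY} in dimension four. Li and Wu \cite{LW1} recently settled all dimensions. Hung, Liu and Trudinger \cite{HLT} then gave a direct proof by a three-point maximum principle, valid for Dini continuous right-hand sides.

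For $\sigma_k/\sigma_l$, Lu \cite{Lu} showed that the estimate fails when $k-l\ge3$. When $k-l\le2$, it was proved for constant right-hand sides by Qiu and Yan \cite{QY} and by Li and Wu \cite{LW2}, and for semi-convex solutions with $C^2$ right-hand sides by Dong and Zhang \cite{DZ}. If $\psi$ is constant, \eqref{eq} becomes a $\sigma_2$ equation after a quadratic polynomial is subtracted from $u$, as Lu and Sroka \cite{LS} observed. This reduction is lost when $\psi$ varies, and the two equations then behave differently. Indeed, Ji and Liang \cite{JL} found solutions of \eqref{eq} that have H\"older right-hand sides and are not $C^{1,1}$. They also proved the estimate for semi-convex solutions with Lipschitz dependence on $\psi=\psi(x)$, by a Jacobi inequality and an integral argument. We are not aware of an earlier proof of Theorem \ref{thm1} for $n\ge4$ and variable $\psi$.

The proof in \cite{JS} follows the scheme of \cite{SY}. It derives a doubling inequality for $\Delta u$ from a sharp analysis of third derivatives, and concludes by compactness, using an Alexandrov type theorem \cite{CT} and a version of Savin's small perturbation theorem \cite{S}. The proofs in \cite{LW1,QY,LW2} solve an auxiliary Dirichlet problem and propagate a lower bound for the gap between its solution and $u$. None of these steps is needed here. We differentiate the equation once and bound the Taylor remainder
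\[
u(y)-u(x)-\nabla u(x)\cdot(y-x)
\]
directly. The proof uses only calculus and has no division into cases.

The closest earlier work in method is \cite{HLT}. The logarithmic profile and the quadratic localization that we use both appear there. Apart from constants and the placing of the localization, our test function is a normalized limit of their three-point function as the middle point tends to an endpoint. The same authors had earlier treated the $\sigma_2$ and Monge--Amp\`ere equations with $C^1$ data by a two-point argument for the once differentiated equation; we know that work only from its description in \cite{HLT}. Comparison with a concave profile plus a localization goes back to Ishii and Lions \cite{IL}. The Taylor remainder, and the way concavity acts on it, are flat analogues of the non-collapsing argument of Andrews, Langford and McCoy \cite{ALM}.

Two observations make our proof shorter than the one given for $\sigma_2$ in \cite{HLT}. First, we localize in $y$ only. At a maximum point, $x-y$ is then an exact eigenvector of $D^2u(x)$, so the linearized operator is diagonal in a frame containing this direction. Second, we never bound the ellipticity of $F$ at $D^2u(x)$ from below. We use it instead along a rank-one segment starting at $D^2u(y)$, where the maximum principle has already bounded the relevant entry. Thus we need neither an upper bound for a second derivative at $x$ nor a reflected variation.

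Section 2 contains two algebraic lemmas. The two-point inequality is proved in Section 3, and the theorems follow in Section 4. The Appendix, which is not needed for them, treats $\sigma_k/\sigma_{k-1}$.

\section{Preliminaries}

All matrices are real and symmetric. We write $|X|^2=\sum_{i,j}X_{ij}^2$ and $E=e_1\otimes e_1$. Since $2\sigma_2=(\tr X)^2-|X|^2$, the condition $\lambda(X)\in\Gamma_2$ means that $|X|<\tr X$. For $\tr X>0$, put $\hat X=X/\tr X$. Then
\begin{equation}\label{formula}
F(X)=\frac{\tr X}{2}\big(1-|\hat X|^2\big),\qquad
F^{ij}(X):=\frac{\partial F}{\partial X_{ij}}=\frac{1+|\hat X|^2}{2}\,\delta_{ij}-\hat X_{ij}.
\end{equation}
In particular, $(F^{ij}(X))$ is diagonal when $X$ is. The first lemma records the well-known ellipticity and concavity of $F$.

\begin{lemma}\label{lem1}
If $X$ and $Y$ have positive trace, then
\begin{gather}
F^{ii}(X)\ge\tfrac12(1-\hat X_{ii})^2\quad\text{for each }i,\label{ell}\\
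\sum_{i,j}F^{ij}(X)Y_{ij}\ge F(Y),\quad\text{with equality if }Y=X.\label{conc}
\end{gather}
If $\lambda(X)\in\Gamma_2$, then also $\sum_iF^{ii}(X)\le n-1$.
\end{lemma}

\begin{proof}
Inequality \eqref{ell} follows from \eqref{formula} and $|\hat X|^2\ge\hat X_{ii}^2$. Again by \eqref{formula},
\[
\sum_{i,j}F^{ij}(X)Y_{ij}-F(Y)=\frac{\tr Y}{2}\,|\hat X-\hat Y|^2,
\]
which gives \eqref{conc}. Finally, $\sum_iF^{ii}(X)=\frac n2(1+|\hat X|^2)-1$, and $|\hat X|<1$ when $\lambda(X)\in\Gamma_2$.
\end{proof}

The second lemma is an integrated form of a familiar lower bound for $F^{11}$; compare \cite[Lemma 2.1]{JS} and \cite[Lemma 2.1]{LW2}.

\begin{lemma}\label{lem2}
Let $\tr Y>0$ and $F(Y)\ge1$. If $s,t\ge0$ and $Y_{11}+t\le s$, then
\[
F(Y+tE)\ge F(Y)+\frac{t}{2(1+s)^2}.
\]
\end{lemma}

\begin{proof}
Let $\beta=\tr Y-Y_{11}$. By \eqref{formula},
\[
1\le F(Y)\le\frac{\tr Y}{2}\big(1-\hat Y_{11}^2\big)\le(\tr Y)\big(1-\hat Y_{11}\big)=\beta .
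\]
For $0\le\tau\le t$ we have $0<\tr(Y+\tau E)\le s+\beta$. Hence \eqref{ell} gives
\[
\frac{d}{d\tau}F(Y+\tau E)\ge\frac12\Big(\frac{\beta}{\tr(Y+\tau E)}\Big)^2
\ge\frac12\Big(\frac{\beta}{s+\beta}\Big)^2\ge\frac1{2(1+s)^2}.
\]
Now integrate over $[0,t]$.
\end{proof}

\section{The two-point inequality}

With $M$ and $L$ as in \eqref{hyp}, set
\begin{equation}\label{const}
b=8M,\qquad a=100(nb+L),\qquad K=be^{2aM},
\end{equation}
and let $\omega(r)=\frac1a\log(1+aKr)$ for $r\ge0$. Then
\begin{equation}\label{omega}
\omega'=Ke^{-a\omega},\qquad\omega''=-a(\omega')^2,\qquad r\omega'\le\omega\le Kr.
\end{equation}

\begin{theorem}\label{two}
Under the hypotheses of Theorem \ref{thm2}, for all $x,y\in\overline B_{3/4}$,
\begin{equation}\label{twopoint}
u(y)-u(x)-\nabla u(x)\cdot(y-x)\le|x-y|\,\big(\omega(|x-y|)+b|y|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
Write $r=|x-y|$, and define
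\[
W(x,y)=\frac{u(y)-u(x)-\nabla u(x)\cdot(y-x)}{r}-\omega(r)-b|y|^2
\]
on $\overline B_{3/4}\times\overline B_{3/4}$. The quotient is at most $2M$, and it extends continuously by zero to $x=y$. Suppose that $m:=\max W>0$, and let $(x,y)$ be a maximum point. Then $r>0$ and $\omega(r)+b|y|^2<2M$. By \eqref{const} and \eqref{omega},
\begin{equation}\label{loc}
|y|<\frac12,\qquad p:=\omega'(r)>b\ge8,\qquad r\le\frac{\omega(r)}{p}<\frac14 .
\end{equation}
So $x$ and $y$ lie in the open ball $B_{3/4}$. The nonnegative function
\[
H:=r(m-W)=r\big(\omega(r)+m+b|y|^2\big)-u(y)+u(x)+\nabla u(x)\cdot(y-x)
\]
is $C^2$ near $(x,y)$ and vanishes at that point. Hence $\nabla H=0$ and $D^2H\ge0$ there. Rotate the coordinates so that $x-y=re_1$, and put
\[
t:=-r\omega''(r)=arp^2 .
\]
With this notation, $(r\omega)'=\omega+rp$ and $(r\omega)''=2p-t$.

\medskip
\noindent\textbf{Step 1. Moving $x$.} The equation $\nabla_xH=0$ reads
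\begin{equation}\label{eigen}
D^2u(x)\,e_1=\Big(p+\frac{\omega+m+b|y|^2}{r}\Big)e_1 .
\end{equation}
After a further rotation fixing $e_1$, the matrix $D^2u(x)$ is therefore diagonal, and $F^{ij}(D^2u(x))=f_i\delta_{ij}$. Lemma \ref{lem1} and the equation, differentiated once, give
\begin{equation}\label{lin}
f_i\ge0,\quad\sum_if_i\le n-1,\quad\sum_if_iu_{ii}(x)=g(x),\quad\sum_if_iu_{ii1}(x)=g_1(x).
\end{equation}

\medskip
\noindent\textbf{Step 2. Moving $y$.} We have
\[
0\le H_{y_1y_1}=2p-t-4by_1+2br-u_{11}(y).
\]
By \eqref{loc}, it follows that $u_{11}(y)+t\le2p+\frac52b\le5p-1$. Lemma \ref{lem2} with $s=5p-1$ yields
\begin{equation}\label{gain}
F\big(D^2u(y)+tE\big)\ge g(y)+\frac{t}{50p^2}=g(y)+\frac{ar}{50}.
\end{equation}

\medskip
\noindent\textbf{Step 3. Moving both points.} A common translation leaves $x-y$ unchanged, so for each $i$,
\begin{equation}\label{N}
0\le N_i:=(\partial_{x_i}+\partial_{y_i})^2H=2br-u_{ii}(y)+u_{ii}(x)-ru_{ii1}(x).
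\end{equation}
For $i=1$ more is true. Using \eqref{eigen}, $\omega\ge rp$ and $|y|^2+2ry_1=|x|^2-r^2$, we find
\begin{align*}
H_{x_1y_1}&=u_{11}(x)-(2p-t)+2by_1\\
&=t+\frac{\omega-rp}{r}+\frac{m+b|x|^2}{r}-br\ \ge\ t-br\ \ge\ \frac t2,
\end{align*}
where the last step uses $ap^2\ge2b$. Since $H_{x_1x_1}$ and $H_{y_1y_1}$ are nonnegative, $N_1\ge2H_{x_1y_1}\ge t$. Therefore $\sum_if_iN_i\ge f_1t$. Combining this with \eqref{conc}, \eqref{N} and \eqref{lin}, we obtain
\begin{equation}\label{loss}
\begin{aligned}
F\big(D^2u(y)+tE\big)&\le\sum_if_iu_{ii}(y)+f_1t\le\sum_if_i\big(u_{ii}(y)+N_i\big)\\
&=g(x)-rg_1(x)+2br\sum_if_i\\
&\le g(y)+2\big(L+(n-1)b\big)r.
\end{aligned}
\end{equation}
As $a/50=2(L+nb)$, this contradicts \eqref{gain}. Hence $W\le0$, which is \eqref{twopoint}.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
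Take $y=0$ in \eqref{twopoint}. Since $\omega(r)\le Kr$,
\[
u(0)-u(x)+\nabla u(x)\cdot x\le K|x|^2\qquad\text{for }|x|\le\tfrac34 .
\]
The left side equals $\frac12\sum_{i,j}u_{ij}(0)x_ix_j+o(|x|^2)$, so $D^2u(0)\le2KI$. By $2$-convexity,
\[
|D^2u(0)|<\Delta u(0)\le2nK=16nM\exp\big(200M(8nM+L)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\kappa=\|1/\psi\|_{L^\infty}$. As $F$ is homogeneous of degree one, the function $\kappa u$ solves
\[
F\big(D^2(\kappa u)\big)=g(x):=\kappa\,\psi(x,u(x))\ge1.
\]
Here $g\in C^1$ because $u\in C^3$. Theorem \ref{thm2} applies to $\kappa u$ with
\[
M=1+\kappa\|\nabla u\|_{L^\infty},\qquad
L=\kappa\operatorname{Lip}(\psi)\big(1+\|\nabla u\|_{L^\infty}\big).\qedhere
\]
\end{proof}

\section{Appendix}

The same proof applies to the other quotients of consecutive degrees.

\begin{theorem}
Let $2\le k\le n$, and let $u\in C^3(B_1)$ be a $k$-convex solution of $\frac{\sigma_k}{\sigma_{k-1}}(D^2u)=g(x)$ satisfying \eqref{hyp} with $M\ge1$. Then
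\[
|D^2u(0)|\le16nM\exp\big(100kM(8nM+L)\big).
\]
\end{theorem}

\begin{proof}
Now let $F=\sigma_k/\sigma_{k-1}$, and write $\sigma_{j;1}(\mu)=\sigma_j(\mu_2,\ldots,\mu_n)$, with $\sigma_{0;1}=1$ and $\sigma_{n;1}=0$. We use the following standard facts; see \cite{CNS} and \cite[Section 2]{HS}. The matrices with eigenvalues in $\Gamma_k$ form a convex cone, which is preserved by adding nonnegative matrices. On this cone $F$ is concave and homogeneous of degree one, with $(F^{ij})\ge0$ and $\sum_iF^{ii}\le n-k+1$, and $(F^{ij})$ is diagonal at diagonal matrices. On $\Gamma_k$ we have $\sigma_{j;1}>0$ for $j<k$, and Newton's inequality gives $\sigma_{k;1}\sigma_{k-2;1}\le\frac{k-1}{k}\sigma_{k-1;1}^2$. In particular, \eqref{conc} holds on this cone and \eqref{lin} remains true.

We need a substitute for Lemma \ref{lem2}. Let $Y=\operatorname{diag}(\mu)$ with $\mu\in\Gamma_k$ and $F(Y)\ge1$. For $\tau\ge0$,
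\[
F(Y+\tau E)=\beta-\frac{c}{\mu_1+\tau+\beta},\qquad
\beta=\frac{\sigma_{k-1;1}}{\sigma_{k-2;1}},\qquad
c=\beta^2-\frac{\sigma_{k;1}}{\sigma_{k-2;1}}\ge\frac{\beta^2}{k},
\]
and $\mu_1+\beta=\sigma_{k-1}/\sigma_{k-2;1}>0$. Hence $\beta\ge F(Y)\ge1$. Differentiating in $\tau$ and integrating as in Lemma \ref{lem2}, we get
\begin{equation}\label{gaink}
F(Y+tE)\ge F(Y)+\frac{t}{k(1+s)^2}\qquad\text{if }s,t\ge0,\quad\mu_1+t\le s.
\end{equation}

Repeat the proof of Theorem \ref{two} with $a=50k(nb+L)$. After Step 1, let $Y$ be the diagonal part of $D^2u(y)$. It is the average of the conjugates of $D^2u(y)$ by the matrices $\operatorname{diag}(\pm1,\ldots,\pm1)$, so $\lambda(Y)\in\Gamma_k$ and $F(Y)\ge g(y)$. Steps 2 and 3, applied to $Y+tE$ with \eqref{gaink} in place of Lemma \ref{lem2}, give
\[
g(y)+\frac{ar}{25k}\le F(Y+tE)\le g(y)+2\big(L+(n-1)b\big)r,
\]
which is again a contradiction. Thus \eqref{twopoint} holds. Since $\Gamma_k\subset\Gamma_2$, the bound $|D^2u(0)|\le2nK$ follows as in Section 4.
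\end{proof}

\end{document}
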